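# Sharp uniqueness and efficiency bounds for the anchor treatment in component network meta-analysis

Claude

*Autonomous unpublished manuscript*

## Summary

Additive Component Network Meta-Analysis (CNMA) models sum component effects relative to an anchor treatment. Wigle and Béliveau (2022) proved that two treatments with different effects cannot both be the anchor. They also found by simulation that a wrong anchor causes bias, while a correct one can shorten intervals. This paper gives sharp versions of these findings for normal contrast-level data. First, we give a necessary and sufficient condition for uniqueness in an arbitrary network, together with the exact distance to the model with a wrong anchor. Second, we find the sharp separation threshold for recovering the anchor from $m$ candidates. Third, we determine how much any method can gain over the unanchored model from knowing that one of the candidates is the anchor. The bounds hold in every network, and their constants are best possible for every $m$. The largest reduction in worst-case mean squared error is a fraction $(2+o(1))m^{-2}\log m$ of the unanchored variance. Finally, we show that with five candidates a valid 95% interval of fixed length is at most 3.4% shorter than the unanchored one.

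## 1 Introduction

Network Meta-Analysis combines randomized trials that compare different sets of treatments. When treatments are built from shared components, CNMA models express the effect of a combination through the effects of its parts. The standard additive models are those of Welton et al. (2009) [1] and Rücker et al. (2020) [2].

Wigle and Béliveau (2022) [3] showed that these models differ in their handling of the equation

$$d_{A,T}=\sum_{C\in T}d_{A,C},\tag{1}$$

where $d_{A,T}$ is the effect of treatment $T$ relative to $A$, and $C$ runs over the components of $T$. They called $A$ the anchor. An anchored model fixes $A$ in advance, and an unanchored model does not. Their uniqueness theorem (Appendix A of [3]) states that if (1) holds for a multicomponent treatment with each of two anchors $Y$ and $Z$, then $d_{Y,Z}=0$.

That theorem takes the effects of all the components as given, but in many networks the trials do not determine them. It also does not measure how far apart two anchors are, or how well data can distinguish them. In the simulations of [3], the Deviance Information Criterion (DIC) often missed a harmful anchor, and the authors asked for a better test. Later CNMA work has studied the selection of interactions [4] and rank conditions for reconnecting a network [5]. We know of no sharper result on the anchor.

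The closest mathematical work concerns restricted normal means. Cai and Low (2004) [6] obtained minimax rates for linear functionals over finite unions of convex sets. For a mean in a bounded interval, Bickel (1981) [7] treated squared error, Zeytinoglu and Mintz (1984) [8] treated intervals of fixed length, and Evans et al. (2005) [9] treated expected length. Recently, Barletta and Dytso (2026) [10] proved that a mixture of $m$ unit-variance normal densities has Fisher information at least $\pi^{-2}m^{-2}\log m$.

This paper makes three contributions. First, we replace the uniqueness theorem by an exact criterion and an exact distance, valid in every network. This step uses classical linear model theory, and it explains the behaviour of the DIC. Second, we prove a finite-sample form of uniqueness with a sharp threshold. The third contribution is the main one. We find the best constants in lower bounds that apply to every method of analysis when the anchor is one of $m$ candidates. In doing so, we raise the constant $\pi^{-2}$ of [10] to its asymptotically optimal value, $2$.

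Section 2 puts the existing models in a common notation. Section 3 treats uniqueness, and Section 4 gives the efficiency bounds. Section 5 applies the bounds to the examples of [3], and Section 6 is a discussion. Proofs are in the appendices.

## 2 Existing Models

### 2.1 Unanchored Model

Suppose there are $c$ components, counting placebo or usual care as one of them. A treatment $T$ is a nonempty set of components, with incidence vector $v_T\in\{0,1\}^c$. A parameter $d\in\mathbb R^c$ gives the relative effects $d_{T,T'}=(v_{T'}-v_T)^\top d$. Each trial compares its first arm with each of its other arms. Stacking these contrasts gives

$$y\sim P_d=N(Xd,\Omega),$$

where each row of $X$ has the form $(v_{T'}-v_T)^\top$. The positive definite matrix $\Omega$ includes sampling error and heterogeneity, and is treated as known. The network may be disconnected, and $X$ may have any rank.

Put $M=X^\top\Omega^{-1}X$, let $G$ be its Moore–Penrose inverse, and let $\hat d=GX^\top\Omega^{-1}y$. A function $\ell^\top d$ is estimable when $\ell$ lies in the row space of $X$. In that case $MG\ell=\ell$ and $\ell^\top\hat d\sim N(\ell^\top d,\ell^\top G\ell)$.

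Throughout, $\phi$ and $\Phi$ are the standard normal density and distribution function, and $z_p=\Phi^{-1}(1-p)$. We fix $0<\alpha<1/2$ and write $z=z_{\alpha/2}$.

### 2.2 Anchored Model

The two sides of (1) differ by $(|T|-1)v_A^\top d$. We therefore call $A$ an anchor for $d$ when $d$ lies in the hyperplane

$$H_A=\{d:v_A^\top d=0\}.$$

Conversely, any effects that satisfy (1) are represented by the point of $H_A$ with coordinates $d_C=d_{A,C}$. The model anchored at $A$ is thus $\{P_d:d\in H_A\}$.

## 3 Uniqueness of the Anchor Treatment

### 3.1 Uniqueness in an Arbitrary Network

Assign real weights to the components, and define the weight of a treatment as the sum of the weights of its components. Call the weights *balanced* if, within each trial, all arms have the same weight. Call a treatment $Z$ *testable* if no balanced weights give it weight one. This is equivalent to estimability of $v_Z^\top d$. For testable $Z$, put

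$$s_Z^2=v_Z^\top Gv_Z>0,\qquad W_Z=v_Z^\top\hat d/s_Z.$$

**Theorem 1.** *Let $Y$ be an anchor for $d$, and let $Z$ be any treatment.*

*(a) If $Z$ is not testable, the model anchored at $Z$ contains every distribution of the unanchored model. In particular, it contains $P_d$ whatever the value of $d_{Y,Z}$.*

*(b) If $Z$ is testable, the Kullback–Leibler divergence from $P_d$ to the model anchored at $Z$ is*

$$\min_{d'\in H_Z}\mathrm{KL}(P_d,P_{d'})=\frac{d_{Y,Z}^2}{2s_Z^2}.$$

*Hence that model contains $P_d$ if and only if $d_{Y,Z}=0$.*

The theorem of [3] corresponds to a connected network containing $Z$, a multicomponent treatment $T$, and every component of $T$ alone. If balanced weights gave $Z$ weight one, then $T$ would have both weight one and weight $|T|$. So $Z$ is testable, and (b) applies.

The presence of multicomponent treatments is not enough. In a connected network of placebo, A+B, A+C and B+C, the weights $(1,\frac12,\frac12,\frac12)$ are balanced, and all four anchors fit equally well. Adding a trial of A+B+C against placebo makes all four testable, although no active component is given alone. The proof of Theorem 1 is unchanged if interaction indicators are appended to the vectors $v_T$.

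### 3.2 Testing the Anchor

**Corollary 1.** *Let $Y$ be an anchor for $d$ and let $Z$ be testable, so that $W_Z\sim N(d_{Y,Z}/s_Z,1)$.*

*(a) For estimable $\ell^\top d$, the generalized least squares estimate anchored at $Z$ has mean squared error*

$$\ell^\top G\ell+\frac{(\ell^\top Gv_Z)^2}{s_Z^2}\left(\frac{d_{Y,Z}^2}{s_Z^2}-1\right).$$

*(b) Under flat priors on the fitted means, $\Delta=\mathrm{DIC}(\text{unanchored})-\mathrm{DIC}(\text{anchored at }Z)$ equals $2-W_Z^2$.*

*(c) Rejecting $Z$ when $\Delta<-2$ is the uniformly most powerful unbiased test of $H_Z$ against the unanchored model, at level $2\Phi(-2)\approx0.046$.*

The rule in (c) is the one used in [3]. With known $\Omega$, no unbiased test of the same level can improve on it. By (a), a wrong anchor starts to do harm at $|d_{Y,Z}|=s_Z$, where the rule has power only $\Phi(-1)+\Phi(-3)\approx0.16$.

### 3.3 Recovering the Anchor

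Now let $A_1,\dots,A_m$ be testable candidates, with $m\ge2$. For $u>0$, call $d$ *$u$-separated* if some $A_k$ is an anchor for $d$ and

$$|d_{A_k,A_j}|\ge\big(\sqrt{2\log m}+u\big)s_{A_j}\qquad\text{for all }j\ne k.$$

**Theorem 2.** *In every network and for every $u$-separated $d$, the candidate with the smallest $|W_{A_j}|$ is the anchor with probability at least*

$$2\Phi(u)-1-(4\pi\log m)^{-1/2}.$$

*Conversely, there are connected networks in which every selection rule succeeds with probability at most $2\Phi(u)-1+o(1)$ for some $u$-separated $d$, as $m\to\infty$ with $u$ fixed.*

The separation that guarantees recovery with probability $1-\alpha$ in all networks is therefore $\sqrt{2\log m}+z+o(1)$ standard errors. The proof uses an extreme value argument familiar from variable selection [11].

## 4 Novel Efficiency Bounds for an Unknown Anchor

### 4.1 Bounds for Every Network

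Suppose the analyst knows that one of $A_1,\dots,A_m$ is the anchor, but not which one. The parameter space is then

$$H=H_{A_1}\cup\dots\cup H_{A_m}.$$

We assume that $m\ge2$ and that the vectors $v_{A_j}$ are linearly independent, as they are for single components. The candidates need not be testable. Since $H$ is much smaller than $\mathbb R^c$, one may hope to beat the unanchored model by testing anchors, averaging over them, or placing a prior on them.

The possible gain is governed by a one-dimensional problem. Observe $x\sim N(t,1)$, where $t$ lies in a known finite set $S\subset\mathbb R$. All procedures may be randomized. An interval $C$, of length $|C|$, is *valid* if it has coverage at least $1-\alpha$ on the whole parameter space. With suprema over sets $S$ of at most $m$ points, define

$$\begin{aligned}
\rho_m&=\sup_S\ \inf_{\hat\theta}\ \max_{t\in S}E_t(\hat\theta-t)^2,\\
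\chi_m&=\sup_S\ \inf\{\chi:\text{some valid }C\text{ always has }|C|\le2\chi\},\\
\lambda_m&=\sup_S\ \inf_{C\text{ valid}}\ \max_{t\in S}E_t|C|.
\end{aligned}$$

**Theorem 3.** *In any network, let $\theta=\ell^\top d$ be estimable, with $s^2=\ell^\top G\ell>0$.*

*(a) Every estimator satisfies $\sup_{d\in H}E_d(\hat\theta-\theta)^2\ge\rho_ms^2$.*

*(b) If an interval for $\theta$ is valid on $H$ and its length never exceeds $2\chi s$, then $\chi\ge\chi_m$.*

*(c) Every interval for $\theta$ that is valid on $H$ satisfies $\sup_{d\in H}E_d|C|\ge\lambda_ms$.*

*For each $m\ge2$, none of the three constants can be increased. This remains so for relative treatment effects in connected networks of two-arm trials.*

In place of $\rho_m$, $\chi_m$ and $\lambda_m$, the unanchored model attains $1$, $z$ and $2z$.

### 4.2 Evaluation of the Constants

For $a\in(z_\alpha,\infty]$, define $\beta(a)$ by $\Phi(-a)+\Phi(-\beta(a))=\alpha$. Put $\beta(a)=\infty$ for $a\le z_\alpha$. Given $\chi\ge0$, define

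$$a_1=\infty,\qquad a_{k+1}=2\chi-\beta(a_k).\tag{2}$$

**Theorem 4.**

*(a) The quantity $1-\rho_m$ is the infimum of the Fisher information over mixtures of at most $m$ unit-variance normal densities. As $m\to\infty$,*

$$1-\rho_m=\frac{2\log m+O(\log\log m)}{m^2}.$$

*(b) For every $m\ge2$, $\chi_m$ is the unique value of $\chi$ for which (2) gives $a_m=z_\alpha$. As $m\to\infty$,*

$$z-\chi_m\sim\frac{\pi^2}{2zm^2}.$$

*(c) There are constants $c_1,c_2>0$, depending only on $\alpha$, such that for all $m\ge2$,*

$$c_1m^{-2/3}\le2z-\lambda_m\le c_2m^{-2/3}.$$

Thus, as the list of candidates grows, the unanchored model becomes minimax under all three criteria, uniformly over networks and estimable effects.

## 5 Application

Table 1 gives the solution of (2) for 95% intervals. The first two entries have the closed forms $\chi_2=z_\alpha$ and $\chi_3=(z_\alpha+z)/2$.

**Table 1.** Smallest attainable half-length of a valid fixed-length 95% interval, in unanchored standard errors.

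| Candidates $m$ | 2 | 3 | 4 | 5 | 6 | $\infty$ |
|---|---|---|---|---|---|---|
| $\chi_m$ | 1.645 | 1.802 | 1.863 | 1.893 | 1.911 | 1.960 |
| Largest reduction | 16.1% | 8.0% | 5.0% | 3.4% | 2.5% | 0 |

The simulated networks in [3] have five single-component treatments. If any of the five may be the anchor, then under the normal model the reduction is at most 3.4%. The coronary heart disease data of [1, 3] have six components including usual care, and the corresponding figure is 2.5%. Neither figure depends on the sizes or the arrangement of the trials.

## 6 Discussion

We have characterized the networks in which data determine the anchor, and found how much separation is needed to recover it. We have also found the most that a list of candidate anchors can be worth. Theorems 2 and 3 describe different situations. The anchor can be recovered when the candidates are well separated. A valid method must also cover the case where their effects are close, and this limits its worst-case gain.

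The lower bounds in Theorem 3 remain true when the heterogeneity is unknown, with $s$ evaluated at its true value, because a method for that problem is also a method for the problem with known $\Omega$. The exact test and the recovery guarantee do use known $\Omega$, and we have not proved versions for binomial arm-level data. For expected length, Theorem 3 identifies the best constant, but Theorem 4 determines only the order of $2z-\lambda_m$. That order shows that intervals of variable length can gain more on average than fixed-length ones, so Table 1 should not be read as a bound on average length.

## Appendix A: Proof of Uniqueness in an Arbitrary Network

**Theorem 1.** Weights $w$ are balanced exactly when $Xw=0$. So $Z$ is testable exactly when $v_Z$ is orthogonal to $\ker X$, that is, when $v_Z$ lies in the row space of $X$.

If $Z$ is not testable, take $w\in\ker X$ with $v_Z^\top w=1$. For any $d$, the vector $d'=d-(v_Z^\top d)w$ lies in $H_Z$ and satisfies $Xd'=Xd$. This proves (a).

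If $Z$ is testable, then $v_Z=MGv_Z$. The Cauchy–Schwarz inequality gives

$$(v_Z^\top e)^2=\{(Gv_Z)^\top Me\}^2\le s_Z^2\,e^\top Me,\tag{3}$$

with equality when $e$ is a multiple of $Gv_Z$. For $e=d-d'$ we have $\mathrm{KL}(P_d,P_{d'})=\frac12e^\top Me$. Since $v_Y^\top d=0$, the condition $d'\in H_Z$ reads $v_Z^\top e=d_{Y,Z}$. This proves (b). ∎

**Corollary 1.** The deviance at $d'$ exceeds the deviance at $\hat d$ by $(\hat d-d')^\top M(\hat d-d')$. By (3), its minimum over $H_Z$ is attained at $\hat d-Gv_ZW_Z/s_Z$, where the excess is $W_Z^2$. The resulting estimate of $\ell^\top d$ has bias $-\ell^\top Gv_Z\,d_{Y,Z}/s_Z^2$ and variance $\ell^\top G\ell-(\ell^\top Gv_Z)^2/s_Z^2$. This gives (a).

Under a flat prior, the posterior of $Xd$ is normal and centred at the least squares fit. The DIC [12] is therefore the minimum deviance plus twice the dimension of the space of means. Anchoring at $Z$ lowers this dimension by one, which gives (b).

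Finally, $\Delta<-2$ means $|W_Z|>2$. After a linear transformation, the sufficient statistic consists of $W_Z$ and further independent unit-variance normal variables, all with unrestricted means. The two-sided test of one such mean is uniformly most powerful unbiased ([13], Theorem 4.4.1). ∎

## Appendix B: Proof of the Recovery Threshold

Write $r=\sqrt{2\log m}$ and $W_j=W_{A_j}$. For the anchor $A_k$, we have $P(|W_k|<u)=2\Phi(u)-1$. For $j\ne k$,

$$P(|W_j|\le u)\le\Phi(-r)\le\phi(r)/r=m^{-1}(4\pi\log m)^{-1/2}.$$

A union bound proves the first claim of Theorem 2.

For the converse, take components $A_1,\dots,A_m,B$. For each $j$, one trial compares $A_j+B$ with $B$, and another compares $A_j+B$ with $A_j$. All variances are one. The trials of the first kind give independent $W_j\sim N(d_j,1)$, and those of the second kind depend only on $d_B$.

Fix $d_B$, choose $k$ uniformly, and set $d_k=0$. Give the other $d_j$ the values $\pm(r+u)$ with independent fair signs. The posterior probability of index $j$ is proportional to $1/\cosh\{(r+u)W_j\}$. So choosing the smallest $|W_j|$ maximizes the average probability of success.

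For fixed $\epsilon>0$ and $j\ne k$,

$$(m-1)P(|W_j|\le u+\epsilon)=(m-1)\{\Phi(\epsilon-r)-\Phi(-r-2u-\epsilon)\}\to\infty.$$

By independence, $\min_{j\ne k}|W_j|\le u+\epsilon$ with probability tending to one. The probability of success is thus at most $2\Phi(u+\epsilon)-1+o(1)$. Let $\epsilon\to0$. ∎

## Appendix C: Proof of the Efficiency Bounds

**Lower bounds.** We restrict to a line in the parameter space, as in the method of hardest one-dimensional subfamilies [14]. Let $S=\{t_1,\dots,t_m\}$, with repetitions allowed. Put $w=G\ell/s$, so that $w^\top Mw=1$ and $\ell^\top w=s$. By linear independence there is a vector $d^0$ with

$$v_{A_j}^\top d^0=-t_j\,v_{A_j}^\top w\qquad(j=1,\dots,m).$$

The line $d(t)=d^0+tw$ then satisfies $d(t_j)\in H_{A_j}$ for every $j$.

Along this line, $\theta=\ell^\top d^0+st$. The statistic $x=w^\top X^\top\Omega^{-1}(y-Xd^0)$ is $N(t,1)$. It is sufficient, because the log likelihood ratio against $t=0$ is $tx-t^2/2$. Any procedure for $\theta$ on $H$ therefore gives a randomized procedure for $t\in S$ based on $x$, with errors and lengths divided by $s$. Taking the supremum over $S$ proves (a)–(c) of Theorem 3.

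**Sharpness.** We use the following total variation bound. For any function $0\le g\le B$,

$$|E_tg(x)-E_{t'}g(x)|\le B|t-t'|.\tag{4}$$

Take single components $A_1,\dots,A_m$. One trial, of variance one, compares $A_1+A_2$ with $A_2$ and gives $x\sim N(d_1,1)$. For $j\ge2$, a trial compares $A_1$ with $A_j$ and gives $y_j\sim N(d_1-d_j,\epsilon^2)$. The target is $\theta=d_{A_2,A_1+A_2}=d_1$, for which $s=1$.

Let $\tilde t_1=0$, and for $j\ge2$ let $\tilde t_j$ be $y_j$ rounded to the nearest multiple of $\epsilon$. The set $\tilde S=\{\tilde t_j\}$ is independent of $x$ and has countably many possible values. If $A_k$ is the anchor, then $e=|\tilde t_k-\theta|$ satisfies $Ee\le2\epsilon$, uniformly on $H$. Fix $\eta>0$ and a large $K$.

For (a), take an estimator $\hat\theta$ with risk at most $\rho_m+\eta$ on $\tilde S$, and project it onto $[x-K,x+K]$. If $|x-\theta|\le K$, the resulting error is at most $\min(|\hat\theta-\theta|,2K)$. Otherwise it is at most $2|x-\theta|$. The loss $\min\{(\hat\theta-\theta)^2,4K^2\}$ is bounded by $4K^2$ and is $4K$-Lipschitz in $\theta$. Conditioning on $\tilde S$ and using (4), the risk is at most

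$$\rho_m+\eta+(4K+4K^2)Ee+4\int_{|r|>K}r^2\phi(r)\,dr.$$

Choosing first $K$ large and then $\epsilon$ small makes this at most $\rho_m+2\eta$.

For (b) and (c), there is an $\alpha'<\alpha$ such that every set of at most $m$ points has an interval with coverage $1-\alpha'$ and, respectively, length at most $2\chi_m+\eta$ or expected length at most $\lambda_m+\eta$. For (b), this holds because $\chi_m$ is continuous in $\alpha$ (Appendix E). For (c), replace a nearly optimal interval by $x\pm z_{\alpha/4}$ with a small fixed probability.

Take this interval for $\tilde S$, intersect it with $[x-K,x+K]$, and widen it by $\sqrt\epsilon$ at each end. By (4), it misses $\theta$ with probability at most

$$\alpha'+2\Phi(-K)+Ee+P(e>\sqrt\epsilon).$$

Its length in case (b) is at most $2\chi_m+\eta+2\sqrt\epsilon$. Its expected length in case (c) is at most $\lambda_m+\eta+2K\,Ee+2\sqrt\epsilon$. For large $K$ and then small $\epsilon$, the interval is valid and within $2\eta$ of the bound. ∎

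## Appendix D: Proof of the Squared Error Constant

Write $I(f)=\int f'^2/f$. For finite $S$, the minimax risk equals the largest Bayes risk. Brown's identity [15] states that the Bayes risk of a prior $\Pi$ is $1-I(\Pi*\phi)$. Hence $1-\rho_m$ is the infimum of $I(\Pi*\phi)$ over priors with at most $m$ atoms. We take $m$ large.

**Lower bound on the information.** As in [10], we use frequencies up to order $\sqrt{\log m}$. In place of the Fejér kernel used there, we use a projection, in the manner of Landau's density arguments [16].

Let $\Pi$ have atoms $t_j$, and put $f=\Pi*\phi$ and $I=I(f)$. Set

$$\delta=1/\log m,\qquad \omega^2=2\log(m\delta^3/\sqrt\pi),\qquad L=\pi m/\omega.$$

We will show that $I\ge(1-3\delta)^2\pi^2/L^2$. We may assume $I\le\pi^2/L^2$.

In $L^2([-\omega/2,\omega/2],d\xi/\omega)$, consider the unit vectors $e_x(\xi)=e^{ix\xi}$. Let $\psi_1,\dots,\psi_n$, with $n\le m$, be an orthonormal basis for the span of the $e_{t_j}$. Define

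$$U(x)=\sum_{k=1}^n|\langle e_x,\psi_k\rangle|^2.$$

Then $0\le U\le1$ and $U(t_j)=1$. The Fourier transform $\hat U$ vanishes outside $[-\omega,\omega]$. By Plancherel's theorem, $\int U=2\pi n/\omega\le2L$.

Define $\Psi$ by $\hat\Psi(\xi)=(e^{\xi^2/2}-1)\hat U(\xi)/(i\xi)$. Then $(U+\Psi')*\phi=U$, so $\int(U+\Psi')f=\int U\,d\Pi=1$. Since $(e^{\xi^2/2}-1)/|\xi|$ increases with $|\xi|$, and $\|U\|_2^2\le2L$,

$$\|\Psi\|_2\le\omega^{-1}e^{\omega^2/2}\sqrt{2L}.$$

Also $2\|f\|_\infty\le\int|f'|\le\sqrt I$, so $\|f'\|_2^2\le\|f\|_\infty I\le I^{3/2}/2$. Integration by parts now gives

$$\int(1-U)f=-\int\Psi f'\le\omega^{-1}e^{\omega^2/2}L^{1/2}I^{3/4}\le\frac{\sqrt\pi\,e^{\omega^2/2}}m=\delta^3.$$

Put $b=\delta^2/(2L)$, $E=\{f>b\}$ and $g=(\sqrt f-\sqrt b)_+$. The last inequality implies

$$|E|\le\int U+\frac1b\int(1-U)f\le2L(1+\delta),$$

$$\|\sqrt f-g\|_2^2=\int\min(f,b)\le b\int U+\int(1-U)f\le\delta^2+\delta^3.$$

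Thus $\|g\|_2\ge1-2\delta$. Wirtinger's inequality on each component interval of $E$ gives

$$I\ge4\int g'^2\ge\frac{4\pi^2}{|E|^2}\|g\|_2^2\ge\frac{\pi^2}{L^2}\left(\frac{1-2\delta}{1+\delta}\right)^2\ge\frac{\omega^2}{m^2}(1-3\delta)^2.$$

Therefore $m^2(1-\rho_m)\ge2\log m-6\log\log m-O(1)$.

**Upper bound on the information.** We discretize a smoothed version of Bickel's prior [7]. For $L>0$, this prior has density

$$p(t)=L^{-1}\cos^2(\pi t/2L)\,\mathbf 1\{|t|\le L\},\qquad I(p)=\pi^2/L^2,\qquad\|p''\|_1=2\pi/L^2.\tag{5}$$

Since $\rho_m$ is nondecreasing, we may take $m$ odd. Now set

$$\omega^2=2\log m+2\log\log m,\qquad h=2\pi/\omega,\qquad R=(m-1)h/2,\qquad L=R-(\log m)^2.$$

Let $\tau^2=\log m$ and $\nu^2=1+\tau^2$, and write $\phi_\tau$ for the $N(0,\tau^2)$ density. Let $\Pi_\infty$ give mass $h(p*\phi_\tau)(jh)/N_0$ to $jh$ for $j\in\mathbb Z$, where $N_0$ is a normalizing constant. Completing the square shows that $f=\Pi_\infty*\phi$ is the $x$-marginal of

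$$F(t,x)=N_0^{-1}p(t)\,\phi_\nu(x-t)\,\vartheta(\mu),\qquad\mu=(t+\tau^2x)/\nu^2.$$

Here, by Poisson summation,

$$\vartheta(\mu)=h\sum_j\phi_{\tau/\nu}(jh-\mu)=1+2\sum_{k\ge1}e^{-k^2\omega^2\tau^2/(2\nu^2)}\cos(k\omega\mu).$$

Since $\omega^2\tau^2/\nu^2=\omega^2-O(1)$, both $\vartheta-1$ and $\vartheta'/\omega$ are uniformly $O(1/(m\log m))$. So is $N_0-1$, because $N_0$ is an average of $\vartheta$.

The function $F$ vanishes at $t=\pm L$, so $f'(x)=\int(\partial_t+\partial_x)F\,dt$. Moreover,

$$(\partial_t+\partial_x)\log F=\frac{p'(t)}{p(t)}+\frac{\vartheta'(\mu)}{\vartheta(\mu)}.$$

Thus $f'/f$ is the conditional expectation of the right side given $x$. The inequalities of Jensen and Minkowski give

$$\sqrt{I(f)}\le\{1+O(1/m)\}\frac\pi L+O\!\left(\frac{\omega}{m\log m}\right)=\frac\omega m\{1+O(1/\log m)\}.$$

Let $\Pi$ be $\Pi_\infty$ conditioned on $[-R,R]$, which has $m$ atoms. Its Bayes estimator takes values in $[-R,R]$. Using that estimator under $\Pi_\infty$ shows that

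$$1-I(f)\le1-I(\Pi*\phi)+4\sum_{|jh|>R}(jh)^2\,\Pi_\infty(\{jh\}).$$

In the sum, $\Pi_\infty(\{jh\})\le2h\phi_\tau(|jh|-L)$ and $|jh|-L\ge(\log m)^2$. The sum is therefore $O(m^{-3})$. Hence $m^2(1-\rho_m)\le2\log m+2\log\log m+O(1)$, which completes the proof of Theorem 4(a). ∎

## Appendix E: Proof of the Fixed Length Constant

Write $b_k=\beta(a_k)$. The function $\beta$ is nonincreasing, so $a_k$ is nonincreasing in $k$. As a function of $\chi$ with values in $[-\infty,\infty)$, $a_m$ is continuous, and it is strictly increasing where finite. It is negative at $\chi=0$. It exceeds $z$ at $\chi=z$, because $\beta(z)=z$. So $a_m=z_\alpha$ has a unique root $\chi^*\in(0,z)$. This root is continuous in $\alpha$, since $a_m$ is jointly continuous in $(\chi,\alpha)$ near it.

**Construction for any $S$.** Take $\chi=\chi^*$. For $t\in S$, let $k(t)\le m$ be the largest number of points in an increasing sequence from $S$ that ends at $t$ and has all gaps greater than $2\chi$. Accept $t$ when

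$$t-a_{k(t)}<x<t+b_{k(t)}.$$

Under $t$, this event has probability $1-\alpha$. If $t'-t>2\chi$, then $k(t')\ge k(t)+1$, and so

$$t+b_{k(t)}=t+2\chi-a_{k(t)+1}<t'-a_{k(t')}.$$

Thus $t$ and $t'$ are never accepted together. The convex hull of the accepted points is a valid interval of length at most $2\chi^*$. Hence $\chi_m\le\chi^*$.

**Lower bound.** We use equally spaced points, as in the bounded mean problem [8]. Fix $0<\chi<\chi^*$ and let $t_k=2k\chi$ for $k\le m$. Suppose a valid interval $C$ always has length less than $2\chi$. It then contains at most one $t_k$, so

$$\psi_k(x)=\sum_{j\le k}P(t_j\in C\mid x)\le1.$$

We show by induction that $a_k\ge z_\alpha$ and $E_{t_k}\psi_k\ge\Phi(b_k)$. For $k=1$ this follows from validity. If it holds for $k<m$, the Neyman–Pearson lemma gives

$$E_{t_{k+1}}\psi_k\ge\Phi(b_k-2\chi)=\Phi(-a_{k+1}).$$

Validity at $t_{k+1}$ then gives

$$1\ge E_{t_{k+1}}\psi_{k+1}\ge\Phi(-a_{k+1})+1-\alpha.$$

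This forces $a_{k+1}\ge z_\alpha$, and the right side equals $\Phi(b_{k+1})$. The induction ends with $a_m\ge z_\alpha$, which contradicts $\chi<\chi^*$. Hence $\chi_m=\chi^*$.

**Asymptotics.** Put $D(a)=a+\beta(a)-2z$. The symmetric interval is the unique shortest interval of normal probability $1-\alpha$. So $D\ge0$, and $D$ is bounded away from zero outside any neighbourhood of $z$. Expanding the equation that defines $\beta$ gives

$$D(z+r)=zr^2+O(|r|^3).\tag{6}$$

With $\epsilon=z-\chi_m$, recursion (2) becomes $a_{k+1}=a_k-2\epsilon-D(a_k)$ for $k\ge2$. The sequence falls from $a_2<2z-z_\alpha$ to $a_m=z_\alpha$ in steps of at least $2\epsilon$. So $\epsilon\to0$ as $m\to\infty$.

Fix a small $\delta>0$, and take $m$ so large that $\epsilon\le\delta^2$. Only $O_\delta(1)$ steps start outside $[z-\delta,z+\delta]$. Put $q(r)=2\epsilon+zr^2$. A step starting at $z+r$ with $|r|\le\delta$ has length $\{1+O(\delta)\}q(r)$, and $q$ changes by a factor $1+O(\delta)$ along it. Each such step therefore contributes $1+O(\delta)$ to $\int dr/q(r)$.

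The map in (2) is monotone, so the first of these steps starts above $z+\delta-O(\delta^2)$. Together they cover $|r|\le\delta/2$. The integral of $1/q$ is $\pi/\sqrt{2z\epsilon}$ over $\mathbb R$, and $O_\delta(1)$ over $|r|>\delta/2$. Hence

$$m=\{1+O(\delta)\}\frac{\pi}{\sqrt{2z\epsilon}}+O_\delta(1).$$

Letting $m\to\infty$ and then $\delta\to0$ proves Theorem 4(b). ∎

## Appendix F: Proof of the Expected Length Rate

**Lower bound on $\lambda_m$.** Put $h=m^{-2/3}$ and $L=mh/2$. Let $S$ consist of the midpoints of $m$ equal subintervals of $[-L,L]$. Following the duality approach of [9], put $\kappa=1/\phi(z)$ and use the loss $|C|+\kappa\mathbf 1\{t\notin C\}$.

A valid interval with expected length at most $\lambda$ on $S$ has risk at most $\lambda+\kappa\alpha$ there. Replace it by the empty set whenever $|C|>\kappa$. This does not increase the loss, and makes it at most $2\kappa$. Then widen the interval by $h/2$ at each end. By (4), the result has risk at most $\lambda+\kappa\alpha+(1+\kappa)h$ throughout $[-L,L]$. Its loss is at most $2\kappa+1$.

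With $p$ as in (5), and $b=p'/p$ on $(-L,L)$, consider the joint densities

$$F(t,x)=p(t)\phi(x-t),\qquad F_0(t,x)=p(x)\phi(t-x-b(x)).$$

Compare each with $\{p(x)+(t-x)p'(x)\}\phi(t-x)$. Taylor's formula and $\|\phi''\|_1\le1$ give

$$\|F-F_0\|_1\le\tfrac12\|p''\|_1+\tfrac12I(p)\le9/L^2.$$

Under $F_0$, the law of $t$ given $x$ is $N(x+b(x),1)$. The conditional expected loss of any set $C$ is then

$$\kappa+\int_C\{1-\kappa\phi(t-x-b(x))\}\,dt\ \ge\ 2z+\kappa\alpha.$$

It follows that

$$\lambda\ge2z-(1+\kappa)h-9(2\kappa+1)/L^2=2z-c_2m^{-2/3}.$$

**Upper bound on $\lambda_m$.** Let $S$ consist of at most $m$ points $t_1<t_2<\cdots$. For a small $\epsilon>0$, put

$$\gamma=\epsilon m^{-4/3},\qquad u_j=t_j+j\gamma,\qquad D_0=\max_{0\le r\le m\gamma}D(z-r).$$

By (6), $D_0\le K\epsilon^2m^{-2/3}$, where $K$ depends only on $\alpha$. Let $C$ be the convex hull of those $t_j$ for which $u_j$ lies in the window $[x-z-D_0,\,x+z]$. The point $t_j$ is included when

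$$-(z-j\gamma)\le x-t_j\le z+j\gamma+D_0.$$

Since $z+j\gamma+D_0\ge\beta(z-j\gamma)$, the interval is valid.

Put $V=2z+D_0-|C|\ge0$. If the window contains $n\ge1$ of the $u_j$, the largest being $u_k$, then

$$V\ge(x+z-u_k)+(n-1)\gamma.$$

If it contains none, then $V\ge2z$.

Fix $t\in S$, and let $N$ be the number of $u_j$ in $[t,t+z]$. For $x\in[t,t+z]$, the window contains all these points, so $V\ge(N-1)\gamma$. For $x\in[t-z,t)$, $V$ is at least the distance from $x+z$ to the nearest point of $\{t\}\cup\{u_j\}$ at or below it. These points divide $[t,t+z]$ into at most $N+1$ gaps. By the Cauchy–Schwarz inequality, the integral of this distance over $x\in[t-z,t)$ is at least $z^2/\{2(N+1)\}$.

The density of $x$ is at least $\phi(z)$ on both ranges. Therefore

$$E_tV\ge z\phi(z)\left\{(N-1)\gamma+\frac z{2(N+1)}\right\}\ge z\phi(z)\big(\sqrt{2z\gamma}-2\gamma\big),$$

by the arithmetic–geometric mean inequality. Consequently,

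$$E_t|C|\le2z-m^{-2/3}\big\{z\phi(z)\big(\sqrt{2z\epsilon}-2\epsilon\big)-K\epsilon^2\big\}.$$

The expression in braces is positive for small $\epsilon$. This proves Theorem 4(c). ∎

## References

1. Welton NJ, Caldwell DM, Adamopoulos E, Vedhara K. Mixed treatment comparison meta-analysis of complex interventions: psychological interventions in coronary heart disease. *Am J Epidemiol* 2009; 169(9): 1158–1165.
2. Rücker G, Petropoulou M, Schwarzer G. Network meta-analysis of multicomponent interventions. *Biom J* 2020; 62(3): 808–821.
3. Wigle A, Béliveau A. Bayesian unanchored additive models for component network meta-analysis. *Stat Med* 2022; 41(22): 4444–4466. arXiv:2507.16047.
4. Petropoulou M, et al. Model selection for component network meta-analysis in connected and disconnected networks: a simulation study. *BMC Med Res Methodol* 2023; 23: 140.
5. Li H. *The conditions for reconnecting disconnected networks and the method for visualizing the evidence structure in component network meta-analysis*. Doctoral dissertation, National Taiwan University; 2023.
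6. Cai TT, Low MG. Minimax estimation of linear functionals over nonconvex parameter spaces. *Ann Stat* 2004; 32(2): 552–576.
7. Bickel PJ. Minimax estimation of the mean of a normal distribution when the parameter space is restricted. *Ann Stat* 1981; 9(6): 1301–1309.
8. Zeytinoglu M, Mintz M. Optimal fixed size confidence procedures for a restricted parameter space. *Ann Stat* 1984; 12(3): 945–957.
9. Evans SN, Hansen BB, Stark PB. Minimax expected measure confidence sets for restricted location parameters. *Bernoulli* 2005; 11(4): 571–590.
10. Barletta L, Dytso A. Fisher information and support complexity of Gaussian mixtures. arXiv:2610.21726; 2026.
11. Butucea C, Ndaoud M, Stepanova NA, Tsybakov AB. Variable selection with Hamming loss. *Ann Stat* 2018; 46(5): 1837–1875.
12. Spiegelhalter DJ, Best NG, Carlin BP, van der Linde A. Bayesian measures of model complexity and fit. *J R Stat Soc Series B* 2002; 64(4): 583–639.
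13. Lehmann EL, Romano JP. *Testing Statistical Hypotheses*. 3rd ed. New York, NY: Springer; 2005.
14. Donoho DL. Statistical estimation and optimal recovery. *Ann Stat* 1994; 22(1): 238–270.
15. Brown LD. Admissible estimators, recurrent diffusions, and insoluble boundary value problems. *Ann Math Stat* 1971; 42(3): 855–903.
16. Landau HJ. Necessary density conditions for sampling and interpolation of certain entire functions. *Acta Math* 1967; 117: 37–52.
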